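\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\F_q}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\SE}{\Sigma(E)}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Kos}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hr}{\widetilde{H}}
\newcommand{\sq}{\mathrm{sq}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
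\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\supp}{supp}

\title[Stanley--Reisner and Boij--S\"oderberg theory for $q$-complexes]{Stanley--Reisner and Boij--S\"oderberg theory for $q$-complexes and rank metric codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05E45, 13F55, 13D02, 16S37, 05B35, 94B05}

\begin{document}

\begin{abstract}
We construct a $q$-analogue of the polynomial ring over which every $q$-complex has a Stanley--Reisner module with a finite minimal free resolution, and we prove analogues of Hochster's formula and Reisner's criterion. In particular, shellable $q$-complexes are Cohen--Macaulay, and rank metric codes have topologically defined Betti numbers that determine their generalized weights. The main result is a $q$-analogue of the Boij--S\"oderberg conjectures, which describes all Betti tables of squarefree modules up to scaling, over every field. It yields $q$-analogues of the multiplicity bounds and of the Kalai--Eckhoff upper bound theorem.
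\end{abstract}

\maketitle

\section{Introduction}

The Stanley--Reisner ring is the principal link between simplicial complexes and algebra. Recall that for a simplicial complex $\Delta$ on $n$ vertices and a field $\KK$, it is the quotient of $\KK[x_1,\dots,x_n]$ by the monomials that correspond to nonfaces. Three theorems account for much of its usefulness. Hochster's formula \cite{Ho} identifies its Betti numbers with the homology of the restrictions of $\Delta$. Reisner's criterion \cite{Re}, refined by Munkres \cite{Mu}, reads off its depth from the links of $\Delta$, and shows that shellable complexes are Cohen--Macaulay. Finally, the conjectures of Boij and S\"oderberg \cite{BS1}, proved by Eisenbud and Schreyer \cite{ES} and extended in \cite{BS2}, describe all Betti tables of graded modules up to scaling.

Replacing subsets by subspaces of $\Fq^n$ leads to the $q$-complexes of Rota \cite{Rota} and Alder \cite{Al}, and to the $q$-matroids of Jurrius and Pellikaan \cite{JP}. Ghorpade, Pratihar and Randrianarisoa \cite{GPR} proved that $q$-matroid complexes are shellable and began the study of their homology. Their stated goal was a topological theory of Betti numbers for rank metric codes, $q$-matroids and $(q,m)$-polymatroids, parallel to that of Johnsen and Verdure \cite{JV} for the Hamming metric. Since then, the homotopy type of shellable $q$-complexes has been found in \cite{GPRVW}, where the relation with generalized rank weights is left open. Johnsen, Pratihar and Verdure \cite{JPV} obtained these weights from the Betti numbers of an auxiliary classical matroid on the points of projective space. Their construction is specific to $q$-matroids and does not involve the homology of the $q$-complex. That homology was examined in \cite{JPR}, where its unclassical behaviour is taken as evidence against a topological approach. What has been missing, as far as we know, is a ring that plays the part of $\KK[x_1,\dots,x_n]$.

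We construct such a ring, and prove $q$-analogues of all three theorems above. The ring $R$ is noncommutative. It has one variable for each point of $\mathbb{P}^{n-1}(\Fq)$ and one quadratic relation for each line, and it is Koszul of global dimension $n$. Every $q$-complex $\Delta$ defines a cyclic $R$-module $\KK[\Delta]$, whose minimal free resolution is finite and has Betti numbers
\[
\beta_{i,U}(\KK[\Delta])=\dim_\KK \Hr^{\dim U-i-1}(\mathring{\Delta}|_U)\qquad (U\subseteq \Fq^n),
\]
where $\mathring{\Delta}|_U$ is the poset of nonzero faces contained in $U$. Its depth is governed by the links of $\Delta$, and shellable $q$-complexes are Cohen--Macaulay. For the $q$-complex of a rank metric code, the generalized rank weights are the initial degrees of the resolution. This answers the question raised in \cite{GPR}.

Our main result, Theorem~\ref{thm:BS}, describes the Betti tables that can occur. To a sequence $0\le d_0<\dots<d_\ell\le n$ we attach the pure table whose nonzero entries are
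\[
\beta_{i,d_i}=q^{-\binom{n-d_i}{2}}\prod_{j\ne i}\bigl|q^{d_i}-q^{d_j}\bigr|^{-1}\qquad(0\le i\le \ell).
\]
We show that a multiple of each pure table is the Betti table of a Cohen--Macaulay squarefree $R$-module. Conversely, the Betti table of every squarefree $R$-module, and in particular of every $q$-complex, is in a unique way a positive combination of pure tables along a chain. This has consequences in which no algebra appears. For example, if an $r$-dimensional $q$-complex on $\Fq^n$ has no restriction with homology in degree $L$ or higher, where $L\le r$, then it has at most $\gb{n-r+L}{L}$ faces of dimension $r$. We obtain sharp bounds of this kind for the faces of every dimension.

Several of our tools adapt known ideas. The grading of $R$ comes from Ore's polynomials \cite{Ore}, and is related to the groups of Cartwright and Steger \cite{CS} that act on affine buildings. Lemma~\ref{lem:key} is an argument in the style of Koszul filtrations \cite{CTV}. Squarefree modules are modelled on those of Yanagawa \cite{Ya}, and Lemma~\ref{lem:ses} is a cochain form of the complementation formula of Bj\"orner and Walker \cite{BW}. The plan of Section~\ref{sec:BS} is that of \cite{ES}, as recast by Eisenbud and Erman \cite{EE}. Their proofs rest on vector bundles on projective space, which are not available here. We use instead complexes built from the functions on a finite vector space.

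Section~\ref{sec:prelim} fixes the terminology. The ring $R$ is constructed in Section~\ref{sec:ring}. Section~\ref{sec:SR} contains the analogues of the theorems of Hochster and Reisner, which are applied to $q$-matroids and codes in Section~\ref{sec:codes}. The decomposition theorem is proved in Section~\ref{sec:BS}, and the bounds on face numbers are deduced in Section~\ref{sec:faces}.

\section{Preliminaries}\label{sec:prelim}

We fix a prime power $q$, an integer $n\ge1$, and a field $\KK$ of any characteristic. Let $\SE$ be the set of subspaces of $E=\Fq^n$. One-dimensional subspaces are called \emph{points}, and $W\lessdot U$ means that $W$ is a hyperplane of $U$. The Gaussian coefficient $\gb{n}{k}$ is zero unless $0\le k\le n$.

\begin{defn}
A \emph{$q$-complex} on $E$ is a nonempty set $\Delta\subseteq\SE$ that is closed under taking subspaces. Its members are \emph{faces}, its maximal members are \emph{facets}, and $\dim\Delta$ is the largest dimension of a face. The number of faces of dimension $k$ is denoted by $f_k(\Delta)$. For $U\in\SE$ and $W\in\Delta$ we put
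\[
\Delta|_U:=\{X\in\Delta: X\subseteq U\},\quad \mathring{\Delta}|_U:=\Delta|_U\setminus\{0\},\quad \lk W:=\{X\in\Delta: X\supsetneq W\}.
\]
We call $\Delta$ \emph{shellable} if its facets have equal dimension and can be ordered as $F_1,\dots,F_t$ so that, whenever $i<j$, the space $F_i\cap F_j$ lies in a hyperplane of $F_j$ of the form $F_k\cap F_j$ with $k<j$.
\end{defn}

\begin{defn}
A \emph{$(q,m)$-polymatroid} on $E$ is given by an increasing integer-valued function $\rho$ on $\SE$ such that $0\le\rho(U)\le m\dim U$ and $\rho(U+V)+\rho(U\cap V)\le\rho(U)+\rho(V)$ for all $U,V$. Its \emph{nullity} is $\nu(U):=m\dim U-\rho(U)$, and its \emph{generalized weights} are
\[
w_i:=\min\{\dim U:\nu(U)\ge i\}\qquad(1\le i\le\nu(E)).
\]
When $m=1$, we call $M=(E,\rho)$ a \emph{$q$-matroid} of rank $\rho(E)$. The subspaces of nullity zero are then called \emph{independent}, and they form a $q$-complex $\Delta_M$. A $q$-matroid of rank $r$ is \emph{uniform} if all subspaces of dimension $r$ are independent.
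\end{defn}

In a $q$-matroid, $\nu(U)-\nu(W)\in\{0,1\}$ whenever $W\lessdot U$, and every independent subspace of $U$ extends to an independent subspace of $U$ of dimension $\rho(U)$. See \cite{JP} for these basic facts.

\begin{exa}\label{exa:codes}
An $\F_{q^m}$-linear code $C\subseteq\F_{q^m}^n$ defines a $q$-matroid with $\nu(U)=\dim_{\F_{q^m}}\bigl(C\cap(U\otimes\F_{q^m})\bigr)$, namely the $q$-matroid of a parity check matrix. The $w_i$ are the generalized rank weights of $C$, and $w_1$ is its minimum distance. If $C\neq0$, this $q$-matroid is uniform exactly when $w_1=n-\dim C+1$, that is, when $C$ is an MRD code. Similarly, a Delsarte code, which is an $\Fq$-subspace $C$ of the matrix space $E^m$, defines a $(q,m)$-polymatroid with $\nu(U)=\dim(C\cap U^m)$. Here the $w_i$ are the generalized matrix weights of $C$; see \cite{GJ}.
\end{exa}

For a finite poset $P$, we write $\Hr^j(P)$ for the reduced cohomology of its order complex with coefficients in $\KK$, so that $\Hr^{-1}(\emptyset)=\KK$. By \cite{Mc}, this agrees with the singular cohomology of $P$ in the order topology, which is the point of view of \cite{GPR}. We need two results from that paper.

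\begin{pro}[{\cite[Theorems 4.4 and 5.11]{GPR}}]\label{pro:GPR}
\
\begin{enumerate}
\item[(i)] For every $q$-matroid $M$, the $q$-complex $\Delta_M$ is shellable.
\item[(ii)] For $0\le k\le n$, the poset of nonzero subspaces of $\Fq^n$ of dimension at most $k$ has reduced cohomology only in degree $k-1$.
\end{enumerate}
\end{pro}

The case $k=n-1$ of (ii) is the Solomon--Tits theorem.

\section{A $q$-Analogue of the Polynomial Ring}\label{sec:ring}

In this section we first define a monoid that takes the place of the monoid of monomials. We then define the ring $R$ and prove the exactness lemma on which the rest of the paper depends.

\subsection{Subspace Polynomials}
Identify $E$ with the subfield $\F_{q^n}$ of an algebraic closure $\overline{\F}_q$. Then $E$ is the kernel of the $\Fq$-linear map $\theta(x):=x^{q^n}-x$. Let $\LL$ be the set of finite $\Fq$-subspaces of $\overline{\F}_q$ that are stable under $\theta$ and on which $\theta$ is nilpotent. The members of $\LL$ killed by $\theta$ are the subspaces of $E$, and we call them \emph{squarefree}. The one-dimensional members of $\LL$ are the points of $E$.

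For $A\in\LL$, the polynomial $P_A(x):=\prod_{a\in A}(x-a)$ defines a surjective $\Fq$-linear map $\overline{\F}_q\to\overline{\F}_q$ with kernel $A$; see \cite{Ore}. Since $x\mapsto x^{q^n}$ permutes $A$, the coefficients of $P_A$ lie in $E$, and so $P_A$ commutes with $\theta$. Hence the formulas
\[
B*A:=P_A^{-1}(B)\qquad\text{and}\qquad C/A:=P_A(C)
\]
define mutually inverse bijections between $\LL$ and $\{C\in\LL:C\supseteq A\}$. As an $\Fq[\theta]$-module, $C/A$ is isomorphic to the usual quotient, but it is now again a member of $\LL$. Comparing roots gives $P_{B*A}=P_B\circ P_A$. Thus $(\LL,*)$ is a monoid with identity $0$, and $\dim(B*A)=\dim B+\dim A$. It is cancellative, because a composite of nonzero $\Fq$-linear polynomials is nonzero. For $A\subseteq B\subseteq C$ in $\LL$ we have $(C/B)*(B/A)=C/A$.

\subsection{The Ring and its Koszul Complexes}

\begin{defn}
Let $R$ be the associative $\KK$-algebra generated by variables $y_p$, one for each point $p$ of $E$, subject to the relations
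\begin{equation}\label{eq:rel}
\sum_{p\lessdot U}y_{U/p}\,y_p=0\qquad(U\in\SE,\ \dim U=2).
\end{equation}
We give $y_p$ the degree $p\in\LL$. The relation \eqref{eq:rel} is homogeneous of degree $U$, and so $R=\bigoplus_{A\in\LL}R_A$ with $R_BR_A\subseteq R_{B*A}$. Taking dimensions gives the standard grading by $\mathbb{N}$.
\end{defn}

If subspaces are replaced by subsets, then \eqref{eq:rel} becomes $y_ay_b+y_by_a=0$, which defines the polynomial ring up to signs.

The components of $R$ have an intrinsic description. Let $A$ be any finite $\Fq[\theta]$-module on which $\theta$ is nilpotent. Let $R(A)$ be the $\KK$-vector space generated by the composition series $0=A_0\lessdot\dots\lessdot A_k=A$, subject to the following relations: if all terms except $A_i$ are fixed, where $0<i<k$, and if $\theta A_{i+1}\subseteq A_{i-1}$, then the sum over the $q+1$ choices of $A_i$ is zero. For $A\in\LL$, the words of degree $A$ are the words $y_{A_k/A_{k-1}}\cdots y_{A_1/A_0}$ attached to the composition series of $A$. It follows that $R_A=R(A)$, and that multiplication in $R$ is concatenation of chains.

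By a point of $A$ we mean a one-dimensional subspace of $A$ killed by $\theta$. For a set $\X$ of points of $A$, let $\Sigma(\X)$ be the set of subspaces of $A$ that are killed by $\theta$ and have all their points in $\X$. Define
\[
K(A,\X):=\bigoplus_{U\in\Sigma(\X)}R(A/U),
\]
with $R(A/U)$ in homological degree $\dim U$. The differential sends a chain from $U$ to $A$ to the sum of its extensions by one term $U'\lessdot U$. Its square is zero by the defining relations.

\begin{lem}\label{lem:key}
For all $A$ and $\X$, we have $H_i(K(A,\X))=0$ for $i\ge1$. If $A\ne0$ and $\X$ consists of all points of $A$, then $K(A,\X)$ is exact.
\end{lem}

\begin{proof}
We use induction on $\dim A$, the case $A=0$ being trivial. Suppose first that $\X$ consists of all points. Then $K_1=\bigoplus_pR(A/p)$ is the span of the composition series of $A$ modulo the relations at the positions $i\ge2$. The image of $K_2$ is spanned by the relations at position $1$. Hence $K_2\to K_1\to K_0\to0$ is exact.

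Now let $\X$ be arbitrary and $p\in\X$. Put $\X_p:=\{L/p: p\lessdot L\in\Sigma(\X)\}$. A submodule $U\supsetneq p$ is the union of the two-dimensional subspaces between $p$ and $U$. Therefore $U\in\Sigma(\X)$ if and only if $U/p\in\Sigma(\X_p)$. So the quotient of $K(A,\X)$ by the subcomplex $K(A,\X\setminus\{p\})$ is $K(A/p,\X_p)$ with its degrees raised by one. By induction this quotient has no homology in degrees $\ge2$. Thus the map
\[
H_i(K(A,\X\setminus\{p\}))\longrightarrow H_i(K(A,\X))
\]
is injective for $i=1$ and bijective for $i\ge2$. Enlarging $\X$ to the set of all points shows that $H_1=0$. Shrinking $\X$ to the empty set shows that $H_i=0$ for $i\ge2$.
\end{proof}

We also need the dual statement. Given a set $\Y$ of maximal submodules of $A$, let $K'(A,\Y):=\bigoplus_BR(B)$, where $B$ runs over the submodules containing $\theta A$ such that every maximal submodule containing $B$ lies in $\Y$. The differential extends a chain upwards by one term in all possible ways.

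\begin{cor}\label{cor:dual}
The complex $K'(A,\Y)$ has homology only at the term $B=A$. It is exact if $A\ne0$ and $\Y$ consists of all maximal submodules.
\end{cor}

\begin{proof}
Taking annihilators in $A^\vee=\Hom_{\Fq}(A,\Fq)$ reverses the lattice of submodules and preserves the relations. It identifies $K'(A,\Y)$ with $K(A^\vee,\X)$, where $\X$ consists of the annihilators of the members of $\Y$.
\end{proof}

\begin{cor}\label{cor:split}
Let $X\in\SE$ have dimension $k$. Then $\dim R_X=q^{\binom k2}$. If $V\lessdot X$, then right multiplication by the variables gives an isomorphism
\[
\bigoplus_{p\subseteq X,\ p\not\subseteq V}R_{X/p}\longrightarrow R_X .
\]
\end{cor}

\begin{proof}
The dimension of $R_X$ depends only on $k$; call it $a_k$. Then $a_0=1$, and Lemma~\ref{lem:key} gives $\sum_j(-1)^j\gb kj a_j=0$ for $k\ge1$. By the $q$-binomial theorem, $a_k=q^{\binom k2}$. Let $\X$ be the set of points of $X$ outside $V$. Every two-dimensional subspace of $X$ meets $V$ nontrivially, so $K(X,\X)$ consists of the displayed map alone. This map is injective by Lemma~\ref{lem:key}, and both sides have dimension $q^{k-1}q^{\binom{k-1}2}=q^{\binom k2}$.
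\end{proof}

From now on, a module is a left $R$-module $N=\bigoplus_{A\in\LL}N_A$ with $R_BN_A\subseteq N_{B*A}$, unless stated otherwise, and homomorphisms preserve degrees. We write $Re_U$ for the free module on a generator of degree $U$. Thus $(Re_U)_A=R_{A/U}\,e_U$ if $U\subseteq A$, and $(Re_U)_A=0$ otherwise. We regard $\KK$ as the quotient of $R$ by the ideal $R_+$ of the variables. Since $R_0=\KK$, minimal free resolutions exist and are unique, as for any connected graded algebra. The \emph{Betti numbers} of $N$ are
\[
\beta_{i,A}(N):=\dim\Tor_i^R(\KK,N)_A\qquad\text{and}\qquad\beta_{i,j}(N):=\sum_{\dim A=j}\beta_{i,A}(N).
\]
We write $\pd N$ for the projective dimension, and $\depth N$ for the least $i$ such that the ungraded group $\Ext^i_R(\KK,N)$ is nonzero.

For $W\in\SE$, define a complex $\Kos^W$ of free modules by
\[
\Kos^W_i:=\bigoplus_{\substack{W\subseteq U\subseteq E\\ \dim U/W=i}}Re_U,\qquad \partial e_U:=\sum_{W\subseteq U'\lessdot U}y_{U/U'}\,e_{U'} .
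\]

\begin{thm}\label{thm:ring}
\
\begin{enumerate}
\item[(i)] Each $\Kos^W$ has homology only in homological degree $0$. For $U\in\SE$, the space $H_0(\Kos^W)_U$ is $\KK$ if $U=W$, and is zero otherwise.
\item[(ii)] The complex $\Kos^0$ is a minimal free resolution of $\KK$. Hence $R$ is Koszul of global dimension $n$, with Hilbert series $1\big/\sum_i(-1)^i\gb ni T^i$.
\item[(iii)] For every module $N$, the space $\Tor_i^R(\KK,N)_A$ is the $i$th homology of
\[
\bigoplus_{\theta A\subseteq B\subseteq A}N_B,\qquad N_B\ni x\longmapsto\sum_{B\lessdot B'\subseteq A}y_{B'/B}\,x,
\]
where $N_B$ has homological degree $\dim A/B$.
\item[(iv)] We have $\Ext_R^i(\KK,N)\cong\Tor^R_{n-i}(\KK,N)$. In particular, $\Ext_R^i(\KK,R)$ is $\KK$ for $i=n$ and zero otherwise, and $\depth N+\pd N=n$ for $N\ne0$.
\end{enumerate}
\end{thm}

\begin{proof}
The component of $\Kos^W$ of degree $A$ is zero unless $W\subseteq A$. If $W\subseteq A$, it is $K(A/W,\X)$, where $\X$ is the set of points of $(A\cap E)/W$. This is the set of all points of $A/W$ if $A\subseteq E$ or if $W=0$. So (i) and (ii) follow from Lemma~\ref{lem:key}.

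Next, consider the complex of free right modules
\[
\Kos':=\bigoplus_{V\in\SE}e^VR,\qquad \partial e^V:=\sum_{0\lessdot p\subseteq V}e^{V/p}\,y_p,
\]
where $e^V$ has degree $V$ and homological degree $\dim V$. Its component of degree $A$ is $K'(A,\Y)$, with $\Y$ the set of all maximal submodules. By Corollary~\ref{cor:dual}, $\Kos'$ resolves the right module $\KK$. The complex in (iii) is $(\Kos'\otimes_RN)_A$.

Finally, $(E/U)*U=E$, so by cancellation $U\mapsto E/U$ is injective, and hence is a permutation of $\SE$. The subspaces $U'$ with $U\lessdot U'\subseteq E$ correspond to the points $p=U'/U$ of $E/U$, and $E/U'=(E/U)/p$. Therefore this permutation identifies $\Hom_R(\Kos^0_i,N)$ with $\Kos'_{n-i}\otimes_RN$, compatibly with the differentials. This proves (iv).
\end{proof}

Thus $R$ has the homological properties of an Artin--Schelter regular algebra \cite{AS}, although we make no claim of polynomial growth.

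\section{Stanley--Reisner Modules of $q$-Complexes}\label{sec:SR}

We begin with a class of modules whose resolutions are finite and stay in squarefree degrees. We then compute the Betti numbers and the depth of the module attached to a $q$-complex.

\subsection{Squarefree Modules}
Let $\FF$ be the category of finite direct sums of the modules $Re_U$ with $U\in\SE$. A complex in $\FF$ is \emph{minimal} if its differentials have entries in $R_+$. By cancelling scalar entries, one writes any bounded complex in $\FF$ as the direct sum of a minimal complex and a contractible one.

\begin{defn}
A module $N$ is \emph{squarefree} if it is the cokernel of a map in $\FF$. If $N\ne0$, its \emph{dimension} is $\dim N:=\max\{\dim W:W\in\SE,\ N_W\ne0\}$. We call $N$ \emph{Cohen--Macaulay} if $\depth N=\dim N$, or equivalently, if $\pd N=n-\dim N$.
\end{defn}

For squarefree modules over a polynomial ring, this definition of $\dim N$ gives the Krull dimension \cite{Ya}.

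\begin{pro}\label{pro:filt}
Every squarefree module $N$ has a resolution in $\FF$ that has a finite filtration by subcomplexes, split in each homological degree, whose successive quotients are of the form $\Kos^W$. In particular, the minimal free resolution of $N$ is a bounded complex in $\FF$.
\end{pro}

\begin{proof}
Let $\Lambda:=\bigoplus_{W\subseteq U\subseteq E}R_{U/W}$. This is a finite-dimensional algebra, in which the summand indexed by $(U,W)$ times the summand indexed by $(W',X)$ is given by the product of $R$ if $W=W'$, and is zero otherwise. For any module $N$, the space $N^{\sq}:=\bigoplus_{U\in\SE}N_U$ is a $\Lambda$-module. The simple $\Lambda$-modules are the one-dimensional modules $S_W$ concentrated in a degree $W$, and their projective covers are the modules $(Re_W)^{\sq}$. The natural map
\begin{equation}\label{eq:hom}
\Hom(N,N')\longrightarrow\Hom_\Lambda(N^{\sq},N'^{\,\sq})
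\end{equation}
is bijective when $N=Re_U$, as both sides equal $N'_U$. By left exactness it is bijective whenever $N$ is squarefree. In particular, $F\mapsto F^{\sq}$ is an equivalence from $\FF$ to the finitely generated projective $\Lambda$-modules.

By Theorem~\ref{thm:ring}(i), $(\Kos^W)^{\sq}$ is a projective resolution of $S_W$. Apply the horseshoe lemma to a composition series of $N^{\sq}$, and carry the result back to $\FF$. We obtain a complex $F$ with a filtration as required, such that $H_0(F)^{\sq}\cong N^{\sq}$. Since $H_0(F)$ and $N$ are both squarefree, \eqref{eq:hom} gives $H_0(F)\cong N$. Since the $\Kos^W$ have no higher homology, neither has $F$. The minimal resolution of $N$ is a direct summand of $F$.
\end{proof}

\subsection{Hochster's Formula}

\begin{defn}
The \emph{Stanley--Reisner module} of a $q$-complex $\Delta$ on $E$ is $\KK[\Delta]:=R/I_\Delta$, where $I_\Delta$ is the left ideal generated by the spaces $R_U$ with $U\in\SE\setminus\Delta$. We call $\Delta$ \emph{Cohen--Macaulay} over $\KK$ if $\KK[\Delta]$ is so.
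\end{defn}

The module $\KK[\Delta]$ is squarefree. For $X\in\SE$, its component of degree $X$ is $R_X$ if $X\in\Delta$, and is zero otherwise. Hence $\dim\KK[\Delta]=\dim\Delta$.

For $W\subseteq U\subseteq E$, consider the cochain complex
\[
C_\Delta(W,U):=\bigoplus_{X\in\Delta,\ W\subseteq X\subseteq U}R_{X/W}.
\]
Here $R_{X/W}$ has cohomological degree $\dim X$, and the differential is given by left multiplication by the variables $y_{X'/X}$ for $X\lessdot X'\in\Delta|_U$. We denote its cohomology by $H^a(W,U)$. The complex is zero if $W\notin\Delta$.

\begin{lem}\label{lem:cell}
If $W\in\Delta|_U$, then
\[
H^a(W,U)\cong\Hr^{\,a-\dim W-1}\bigl(\{X\in\Delta:W\subsetneq X\subseteq U\}\bigr).
\]
\end{lem}

\begin{proof}
The augmented cochain complex of this poset has in degree $j-1$ a basis of chains $W=X_0\subsetneq\dots\subsetneq X_j$. The coboundary inserts one further term, with a sign depending only on its position. Filter this complex by $\dim X_j$. In the associated graded complex, the chains ending at a given $X\ne W$ form the augmented cochain complex of the poset of proper nonzero subspaces of $X/W$, with its degrees raised by one. By Proposition~\ref{pro:GPR}(ii), this has cohomology only in the top degree, $\dim X/W-1$. That cohomology is the span of the complete flags from $W$ to $X$ modulo the coboundaries of flags with one term missing, which is $R(X/W)$. The chain consisting of $W$ alone contributes $R(0)$ in degree $-1$. So the first page of the spectral sequence has a single nonzero row. Its differential appends a term $X'\gtrdot X$, and thus this row is $C_\Delta(W,U)$, up to a shift and a sign in each degree.
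\end{proof}

\begin{thm}\label{thm:hochster}
Let $\Delta$ be a $q$-complex on $E$. Then $\beta_{i,A}(\KK[\Delta])=0$ unless $A\in\SE$, and for $U\in\SE$,
\[
\Tor_i^R(\KK,\KK[\Delta])_U\cong H^{\dim U-i}(0,U)\cong\Hr^{\dim U-i-1}(\mathring{\Delta}|_U).
\]
\end{thm}

\begin{proof}
The first assertion is part of Proposition~\ref{pro:filt}. For $N=\KK[\Delta]$ and $A=U$, the complex in Theorem~\ref{thm:ring}(iii) is $C_\Delta(0,U)$. Now apply Lemma~\ref{lem:cell}.
\end{proof}

In particular, the Betti numbers of $\KK[\Delta]$ do not depend on the identification of $E$ with $\F_{q^n}$.

\subsection{Depth and Shellability}
The next lemma replaces the exact sequence that relates the link and the deletion of a vertex.

\begin{lem}\label{lem:ses}
Let $W\subseteq V\lessdot U\subseteq E$. There is an exact sequence of cochain complexes
\[
0\longrightarrow\bigoplus_{W'}C_\Delta(W',U)\longrightarrow C_\Delta(W,U)\longrightarrow C_\Delta(W,V)\longrightarrow0,
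\]
where $W'$ runs over the subspaces with $W\lessdot W'\subseteq U$ and $W'\not\subseteq V$.
\end{lem}

\begin{proof}
The second map is the projection, whose kernel is the sum of the $R_{X/W}$ with $X\not\subseteq V$. The first map is right multiplication by $y_{W'/W}$, which commutes with the differentials. It is an isomorphism onto the kernel by Corollary~\ref{cor:split}, applied to the hyperplane $(X\cap V)/W$ of $X/W$.
\end{proof}

\begin{thm}\label{thm:reisner}
For every $q$-complex $\Delta$ on $E$,
\[
\depth\KK[\Delta]=\min\{\dim W+j+1: W\in\Delta,\ \Hr^j(\lk W)\ne0\}.
\]
Consequently, $\Delta$ is Cohen--Macaulay over $\KK$ if and only if $\Hr^j(\lk W)=0$ for all $W\in\Delta$ and all $j<\dim\Delta-\dim W-1$.
\end{thm}

\begin{proof}
Put $\delta(W,U):=n-\dim U+\min\{a:H^a(W,U)\ne0\}$, with $\min\emptyset=\infty$. By Theorems~\ref{thm:ring}(iv) and~\ref{thm:hochster}, the left side of the formula is $\min_U\delta(0,U)$. By Lemma~\ref{lem:cell}, the right side is $\min_W\delta(W,E)$. We show that both are equal to the minimum of $\delta$ over all pairs.

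In the notation of Lemma~\ref{lem:ses}, the long exact sequence gives
\begin{align*}
\delta(W',U)&\ge\min\{\delta(W,U),\ \delta(W,V)\}\quad\text{for each }W',\\
\delta(W,V)&\ge\min\{\delta(W,U)+1,\ \min\nolimits_{W'}\delta(W',U)\}.
\end{align*}
Suppose that $(W',U)$ minimizes $\delta$ and that $W'\ne0$. Choose $W\lessdot W'$ and a hyperplane $V$ of $U$ that contains $W$ but not $W'$. By the first inequality, some minimizing pair has first entry $W$. Repeating this, we reach a minimizing pair with first entry $0$. Similarly, if $(W,V)$ minimizes $\delta$ and $V\ne E$, choose $U\gtrdot V$. By the second inequality, some minimizing pair has second entry $U$, and so we reach one with second entry $E$. This proves the formula. The last assertion follows, since a facet of largest dimension has an empty link and contributes $\dim\Delta$ to the minimum.
\end{proof}

\begin{cor}\label{cor:shell}
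If $\Delta$ is shellable of dimension $r$, then $H^a(W,E)=0$ for all $W$ and all $a\ne r$. Hence $\Delta$ is Cohen--Macaulay over every field.
\end{cor}

\begin{proof}
Let $F_1,\dots,F_t$ be a shelling, let $\Delta_j$ be the set of subspaces of $F_1,\dots,F_j$, and put $\Delta_0=\emptyset$. The kernel of the projection $C_{\Delta_j}(W,E)\to C_{\Delta_{j-1}}(W,E)$ is the sum of the $R_{X/W}$ with $W\subseteq X\subseteq F_j$ and $X\notin\Delta_{j-1}$. By the shelling condition, a subspace $X$ of $F_j$ lies outside $\Delta_{j-1}$ if and only if every hyperplane of $F_j$ containing $X$ does. So the kernel is either zero or of the form $K'(F_j/W,\Y)$. By Corollary~\ref{cor:dual}, it has cohomology only in degree $r$. The first assertion follows by induction on $j$, and the second from Lemma~\ref{lem:cell} and Theorem~\ref{thm:reisner}.
\end{proof}

\section{Betti Numbers of $q$-Matroids and Rank Metric Codes}\label{sec:codes}

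We can now prove the rank metric analogue of the theorem of Johnsen and Verdure \cite{JV}. A minimal resolution is called \emph{pure} if for each $i$ there is at most one $j$ with $\beta_{i,j}\ne0$. The nonvanishing in part (ii) below also follows from the results on Euler characteristics in \cite{JPR}, but we include a short proof.

\begin{thm}\label{thm:matroid}
Let $M=(E,\rho)$ be a $q$-matroid of rank $r$, and write $\beta$ for the Betti numbers of $\KK[\Delta_M]$.
\begin{enumerate}
\item[(i)] The module $\KK[\Delta_M]$ is Cohen--Macaulay, of projective dimension $n-r$.
\item[(ii)] For $i\ge1$ and $U\in\SE$, we have $\beta_{i,U}\ne0$ if and only if $\nu(U)=i$. In that case $\beta_{i,U}=\bigl|\sum_k(-1)^kq^{\binom k2}f_k(\Delta_M|_U)\bigr|$, whatever the field $\KK$.
\item[(iii)] The generalized weights of $M$ are $w_i=\min\{j:\beta_{i,j}\ne0\}$.
\item[(iv)] The minimal resolution of $\KK[\Delta_M]$ is pure if and only if $M$ is uniform.
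\end{enumerate}
\end{thm}

\begin{proof}
Each $\Delta_M|_U$ is the complex of a $q$-matroid of rank $\rho(U)$ on $U$. By Proposition~\ref{pro:GPR}(i) and Corollary~\ref{cor:shell}, part (i) holds, and
\begin{equation}\label{eq:conc}
H^a(W,U)=0\quad\text{for all }W\subseteq U\text{ and }a\ne\rho(U).
\end{equation}
By Theorem~\ref{thm:hochster}, $\beta_{i,U}$ vanishes for $i\ne\nu(U)$. For $i=\nu(U)$ it is the absolute value of the Euler characteristic of $C_{\Delta_M}(0,U)$, which gives the formula in (ii).

Suppose that $\nu(U)\ge1$. We show by descending induction on $\dim W$ that $H^{\rho(U)}(W,U)\ne0$ for every independent $W\subseteq U$. The case $W=0$ then completes the proof of (ii). If $\dim W=\rho(U)$, the complex is a single copy of $\KK$. Otherwise, extend $W$ to an independent subspace of $U$ of dimension $\rho(U)$, and choose a hyperplane $V$ of $U$ containing that subspace. Then $\rho(V)=\rho(U)$. The points of $U$ outside $V$ span $U$, and $\rho(W)<\rho(U)$. So by submodularity one of these points, say $p$, satisfies $\rho(W+p)>\rho(W)$. Thus $W':=W+p$ is independent. By Lemma~\ref{lem:ses} and \eqref{eq:conc}, the nonzero space $H^{\rho(U)}(W',U)$ embeds in $H^{\rho(U)}(W,U)$.

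Part (iii) follows from (ii), since the nullity grows in steps of at most one. For $1\le i\le n-r$, a subspace of dimension $r+i$ that contains a facet has nullity $i$, and so $\beta_{i,r+i}\ne0$. If the resolution is pure and $r<n$, this forces $w_1=r+1$, which means that $M$ is uniform. The case $r=n$ is trivial, and the converse is clear from (ii).
\end{proof}

By Example~\ref{exa:codes}, the generalized rank weights of an $\F_{q^m}$-linear code are thus the initial degrees of a minimal free resolution, and this resolution is pure exactly for MRD codes. By (ii), the numbers $\beta_{i,U}$ determine the whole $q$-matroid. Delsarte codes and $(q,m)$-polymatroids are covered by passing to the matrix space $E^m$. For a subspace $X$ of $E^m$, let $\supp X$ be the smallest $U\in\SE$ with $X\subseteq U^m$.

\begin{cor}
Let $\rho$ be the rank function of a $(q,m)$-polymatroid on $E$. Then
\[
\tilde\rho(X):=\min_{U\in\SE}\bigl(\rho(U)+\dim(X+U^m)-\dim U^m\bigr)
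\]
defines a $q$-matroid $\tilde M$ on $E^m$, and the generalized weights of $\rho$ are
\[
w_i=\min\{\dim\supp X:\beta_{i,X}(\KK[\Delta_{\tilde M}])\ne0\}.
\]
\end{cor}

\begin{proof}
The function $\tilde\rho$ is increasing, and $0\le\tilde\rho(X)\le\dim X$. Suppose that $U$ and $U'$ attain the minimum for $X$ and $X'$. Use $U+U'$ for $X+X'$ and $U\cap U'$ for $X\cap X'$. Since $(X\cap X')+(U\cap U')^m\subseteq(X+U^m)\cap(X'+U'^m)$, the submodularity of $\rho$ gives that of $\tilde\rho$. For $U,V\in\SE$ we have $\rho(V)\le\rho(U+V)\le\rho(U)+m\dim(U+V)/U$, and hence $\tilde\rho(V^m)=\rho(V)$. So $V^m$ has nullity $\nu(V)$ in $\tilde M$, and it contains a subspace of nullity $i$ if and only if $\nu(V)\ge i$. Now apply Theorem~\ref{thm:matroid}(ii).
\end{proof}

\section{Boij--S\"oderberg Theory for $q$-Complexes}\label{sec:BS}

This section is divided into three parts. We define the pure tables in \S\,\ref{ss:pure}. In \S\,\ref{ss:twist} we describe one construction that produces both pure resolutions and linear inequalities for Betti numbers. These are combined in \S\,\ref{ss:dec} to prove the main theorem.

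\subsection{Pure Tables}\label{ss:pure}
A \emph{table} is a finitely supported array $\beta=(\beta_{i,j})$ of rational numbers, with $i\ge0$ and $0\le j\le n$. By Proposition~\ref{pro:filt}, every squarefree module $N$ has a \emph{Betti table} $\beta(N)$.

\begin{defn}
A \emph{degree sequence} of length $\ell$ is a sequence $\dd=(d_0,\dots,d_\ell)$ of integers with $0\le d_0<\dots<d_\ell\le n$. We put $d_i:=\infty$ for $i>\ell$, and write $\dd\le\dd'$ if $d_i\le d'_i$ for all $i$. The \emph{pure table} $\pi(\dd)$ has the entries
\[
\pi(\dd)_{i,d_i}:=q^{-\binom{n-d_i}2}\prod_{0\le j\le\ell,\ j\ne i}\bigl|q^{d_i}-q^{d_j}\bigr|^{-1}\qquad(0\le i\le\ell),
\]
and all its other entries are zero.
\end{defn}

For a table $\beta$ and a polynomial $Q$, put
\[
\varepsilon_j(\beta):=q^{\binom{n-j}2}\sum_i(-1)^i\beta_{i,j}\qquad\text{and}\qquad\langle\beta,Q\rangle:=\sum_j\varepsilon_j(\beta)\,Q(q^j).
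\]
If $\dd$ has length $\ell$, then Lagrange interpolation at $q^{d_0},\dots,q^{d_\ell}$ shows that
\begin{equation}\label{eq:HK}
\langle\pi(\dd),Q\rangle=(-1)^\ell\cdot(\text{coefficient of }x^\ell\text{ in }Q)\qquad\text{whenever }\deg Q\le\ell.
\end{equation}
These are our analogues of the Herzog--K\"uhl equations. For $0\le k\le n$, let
\[
\psi_k(x):=q^{\binom k2-\binom n2}\prod_{z=k+1}^n\frac{q^z-x}{q^{z-k}-1}\qquad\text{and}\qquad h_k(\beta):=\langle\beta,\psi_k\rangle.
\]

\begin{lem}\label{lem:hilb}
For a squarefree module $N$, we have $h_k(\beta(N))=\sum_W\dim N_W$, where $W$ runs over the $k$-dimensional subspaces of $E$. If $\dd$ has length $\ell$, then $h_k(\pi(\dd))=0$ for $k>n-\ell$, while
\[
h_{n-\ell}(\pi(\dd))=q^{\binom{n-\ell}2-\binom n2}\prod_{i=1}^\ell(q^i-1)^{-1}>0 .
\]
\end{lem}

\begin{proof}
Both sides of the first formula are additive along the minimal resolution, so we may take $N=Re_U$ with $\dim U=j$. By Corollary~\ref{cor:split}, the right side is $\gb{n-j}{k-j}q^{\binom{k-j}2}$. Both this number and $\psi_k(q^j)$ vanish for $j>k$. For $j\le k$ we have
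\[
\gb{n-j}{k-j}=q^{-j(n-k)}\prod_{z=k+1}^n\frac{q^z-q^j}{q^{z-k}-1}
\]
and $\binom{k-j}2-j(n-k)=\binom{n-j}2+\binom k2-\binom n2$. So the right side equals $q^{\binom{n-j}2}\psi_k(q^j)$, as required. The other assertions follow from \eqref{eq:HK}, since $\deg\psi_k=n-k$.
\end{proof}

\subsection{Twisted Resolutions}\label{ss:twist}
For $Z\subseteq\{0,\dots,n\}$, put
\[
Q_Z(x):=\prod_{z\in Z}(x-q^z)\qquad\text{and}\qquad\zeta(j):=\#\{z\in Z:z>j\},
\]
so that $|Q_Z(q^j)|=(-1)^{\zeta(j)}Q_Z(q^j)$.

\begin{lem}\label{lem:twist}
Assume that $|\KK|\ge q^n$. Let $N$ be a squarefree module and let $Z\subseteq\{0,\dots,n\}$ have $s$ elements. There is a bounded minimal complex $F'$ in $\FF$ such that
\begin{enumerate}
\item[(i)] $F'_m$ has exactly $|Q_Z(q^j)|\,\beta_{m-\zeta(j),\,j}(N)$ generators $e_U$ with $\dim U=j$;
\item[(ii)] $H_m(F')=0$ for all $m>s$.
\end{enumerate}
\end{lem}

\begin{proof}
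By a \emph{presheaf} we mean a family $G$ of finite-dimensional $\KK$-vector spaces $G(U)$, for $U\in\SE$, with transitive restriction maps $G(U)\to G(W)$ for $W\subseteq U$. A presheaf defines an additive functor $F\mapsto F\otimes G$ from $\FF$ to itself. It replaces $Re_U$ by $Re_U\otimes_\KK G(U)$, and it replaces the map $e_U\mapsto x\,e_W$, where $x\in R_{U/W}$, by its tensor product with the restriction map. This is also additive and functorial in $G$. If $F$ and $G$ are bounded complexes, then $F\otimes G$ denotes the total complex.

For $V\in\SE$, let $\one_V$ be the presheaf with $\one_V(U)=\KK$ if $V\subseteq U$ and $\one_V(U)=0$ otherwise, the restrictions between nonzero terms being identities. Then $\one_V\otimes\one_{V'}=\one_{V+V'}$. The presheaf $U\mapsto\KK^U$ of all functions on $U$ is $\bigoplus_{v\in E}\one_{\Fq v}$, and a constant presheaf is a sum of copies of $\one_0$.

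Fix an injection $\iota:E\to\KK$. For $z\in Z$, let $G_z$ be the complex of presheaves
\[
G_z(U):\quad\{g\in\KK[x]:\deg g<q^z\}\longrightarrow\KK^U,\qquad g\longmapsto(g\circ\iota)|_U,
\]
placed in homological degrees $1$ and $0$. By interpolation, this map has maximal rank. So if $\dim U=j$, the homology of $G_z(U)$ has dimension $|q^j-q^z|$, and it lies in degree $1$ if $z>j$ and in degree $0$ otherwise. Let $G:=\bigotimes_{z\in Z}G_z$. By the K\"unneth formula, the homology of $G(U)$ lies in degree $\zeta(j)$ and has dimension $|Q_Z(q^j)|$. Moreover, the term of $G$ in homological degree $a$ is a direct sum of presheaves $\one_V$ with $\dim V\le s-a$.

Let $F$ be the minimal resolution of $N$, and let $F'$ be the minimal complex that is homotopy equivalent to $F\otimes G$. As $F$ is minimal,
\[
\KK\otimes_R(F\otimes G)=\bigoplus_{U\in\SE}\Tor^R(\KK,N)_U\otimes G(U),
\]
with differential induced by that of $G$ alone. Taking homology gives (i).

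To prove (ii), it suffices to show that $F\otimes\one_V$ has no homology in degrees greater than $\dim V$. Additive functors preserve homotopy equivalences and split filtrations. So by Proposition~\ref{pro:filt} we may replace $F$ by $\Kos^W$. Now $\Kos^W\otimes\one_V$ is the complex $\Kos^{W+V}$ with its homological degrees raised by $\dim(W+V)/W$. By Theorem~\ref{thm:ring}(i), it has homology only in that degree, which is at most $\dim V$.
\end{proof}

Applying the lemma to the module $\KK$ gives pure resolutions of every type.

\begin{pro}\label{pro:exist}
Let $\dd$ be a degree sequence of length $\ell$. Then a positive integer multiple of $\pi(\dd)$ is the Betti table of a Cohen--Macaulay squarefree module of dimension $n-\ell$. If $|\KK|\ge q^n$, the multiple can be taken to be $|\mathrm{GL}_n(\Fq)|\,\pi(\dd)$.
\end{pro}

\begin{proof}
Restricting scalars along a finite extension of $\KK$ multiplies all Betti numbers by the degree of the extension. So we may assume that $|\KK|\ge q^n$. Apply Lemma~\ref{lem:twist} with $N=\KK$ and $Z=\{0,\dots,n\}\setminus\{d_0,\dots,d_\ell\}$, so that $s=n-\ell$. The nonzero Betti numbers of $\KK$ are $\beta_{j,j}=\gb nj$. Hence $F'$ has generators of dimension $j$ only when $j=d_i$ for some $i$, and these lie in homological degree
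\[
d_i+\zeta(d_i)=d_i+(n-d_i)-(\ell-i)=s+i .
\]
As $F'$ has no homology above degree $s$, it is, up to a shift, the minimal resolution of the squarefree module $N':=H_s(F')$. We have $\beta_{i,d_i}(N')=\gb n{d_i}|Q_Z(q^{d_i})|$. The identity
\[
\gb nj\prod_{0\le z\le n,\ z\ne j}|q^j-q^z|=q^{\binom j2+j(n-j)}\prod_{a=1}^n(q^a-1)=q^{-\binom{n-j}2}\,|\mathrm{GL}_n(\Fq)|
\]
now shows that $\beta(N')=|\mathrm{GL}_n(\Fq)|\,\pi(\dd)$. Finally, $\pd N'=\ell$, and $\dim N'=n-\ell$ by Lemma~\ref{lem:hilb}.
\end{proof}

Applying the lemma to an arbitrary module gives inequalities.

\begin{pro}\label{pro:ineq}
Let $\mathbf{g}=(g_0,\dots,g_\ell)$ be a degree sequence, and suppose that $g_{\tau+1}=g_\tau+1$ for some $\tau<\ell$. Put $Z:=\{g_0,\dots,g_\ell\}\setminus\{g_\tau,g_{\tau+1}\}$ and $s:=\ell-1$. Then the functional
\[
\Phi(\beta):=\sum_{(i,j)\,:\,j\le g_i}(-1)^{i-s}\,q^{\binom{n-j}2}\,Q_Z(q^j)\,\beta_{i,j}
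\]
is nonnegative on the Betti table of every squarefree module $N$. It vanishes on $\pi(\dd)$ for every $\dd\le\mathbf{g}$, and its coefficient at $(\tau+1,g_{\tau+1})$ is negative.
\end{pro}

\begin{proof}
If $\dd\le\mathbf{g}$, then $\dd$ has length at least $\ell$ and $\Phi(\pi(\dd))=\pm\langle\pi(\dd),Q_Z\rangle$. This is zero by \eqref{eq:HK}. The sign of $Q_Z(q^{g_{\tau+1}})$ is $(-1)^{s-\tau}$, which gives the last assertion.

For the inequality we may assume that $|\KK|\ge q^n$, since extending scalars does not change Betti numbers. Let $F'$ be as in Lemma~\ref{lem:twist}, and let $D$ be the complex of vector spaces formed by its components of degree $E$. Let $D_m^{\le e}$ be the part of $D_m$ that comes from the generators $e_U$ with $\dim U\le e$. By Corollary~\ref{cor:split}, each generator with $\dim U=j$ contributes a space of dimension $q^{\binom{n-j}2}$.

Put $e:=g_{\tau+1}$. Let $j\notin Z$ and $i\ge0$, and put $m:=i+\zeta(j)$. The condition $j\le g_i$ says that at least $\ell+1-i$ of the numbers $g_0,\dots,g_\ell$ are $\ge j$. The number of these is $\zeta(j)+2$ if $j\le e-1$, it is $\zeta(j)+1$ if $j=e$, and it is $\zeta(j)$ if $j>e$. Therefore $j\le g_i$ holds exactly in the following three cases: $m\ge s+2$; $m=s+1$ and $j\le e$; $m=s$ and $j\le e-1$. Moreover, $(-1)^{i-s}Q_Z(q^j)=(-1)^{m-s}|Q_Z(q^j)|$. Hence Lemma~\ref{lem:twist}(i) gives
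\[
\Phi(\beta(N))=\dim D_s^{\le e-1}-\dim D_{s+1}^{\le e}+\sum_{m\ge s+2}(-1)^{m-s}\dim D_m .
\]
By Lemma~\ref{lem:twist}(ii), the last sum is the dimension of the kernel of $\partial:D_{s+1}\to D_s$. Since $F'$ is minimal, $\partial$ maps $D_{s+1}^{\le e}$ into $D_s^{\le e-1}$. So $\Phi(\beta(N))\ge0$.
\end{proof}

\subsection{The Decomposition Theorem}\label{ss:dec}
We now come to the main result.

\begin{thm}\label{thm:BS}
Let $N$ be a nonzero squarefree $R$-module, over any field $\KK$. There are a unique chain of degree sequences $\dd^1<\dots<\dd^t$ and unique positive rational numbers $\lambda_1,\dots,\lambda_t$ such that
\[
\beta(N)=\lambda_1\pi(\dd^1)+\dots+\lambda_t\pi(\dd^t).
\]
The length of $\dd^1$ is $\pd N$, and the length of $\dd^t$ is $n-\dim N$. Conversely, every positive rational combination of pure tables has a positive multiple that is the Betti table of a squarefree module. If the degree sequences all have length $c$, this module can be taken to be Cohen--Macaulay of dimension $n-c$.
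\end{thm}

\begin{proof}
The converse follows from Proposition~\ref{pro:exist} by taking direct sums.

For a nonzero table $\beta$ with nonnegative entries, put $\delta_i(\beta):=\min\{j:\beta_{i,j}\ne0\}$, with $\min\emptyset=\infty$. Suppose that $\delta(\beta)=(\delta_0,\delta_1,\dots)$ is a degree sequence. Then we can subtract from $\beta$ the largest multiple of $\pi(\delta(\beta))$ that leaves all entries nonnegative. This reduces the number of nonzero entries. If the remainder $\beta'$ is nonzero, then $\delta_i(\beta')\ge\delta_i(\beta)$ for all $i$, with strict inequality for some $i$. To prove existence, we must show that this process, started at $\beta(N)$, can be continued until the remainder is zero.

The first step is possible. Indeed, in a minimal resolution the image of each generator is a nonzero combination of generators of smaller degree. So $\delta(\beta(N))$ is a degree sequence, and its length is $\pd N$.

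Suppose that after $a\ge1$ steps we have a nonzero remainder
\[
\beta'=\beta(N)-\lambda_1\pi(\dd^1)-\dots-\lambda_a\pi(\dd^a),\qquad\dd^1<\dots<\dd^a.
\]
Write $\delta_i:=\delta_i(\beta')$, so that $\delta_i\ge d^a_i$ for all $i$. Let $\ell$ be the largest index with $\delta_\ell<\infty$. Suppose that $(\delta_0,\dots,\delta_\ell)$ is not a degree sequence, and let $\tau<\ell$ be the largest index with $\delta_\tau\ge\delta_{\tau+1}$. Put
\[
\mathbf{g}:=(d^a_0,\dots,d^a_{\tau-1},\ \delta_{\tau+1}-1,\ \delta_{\tau+1},\dots,\delta_\ell).
\]
Since $\delta_{\tau+1}-1\ge d^a_{\tau+1}-1\ge d^a_\tau$, this is a degree sequence with $\dd^a\le\mathbf{g}$. Let $\Phi$ be the functional of Proposition~\ref{pro:ineq} for $\mathbf{g}$ and $\tau$. It vanishes on $\pi(\dd^1),\dots,\pi(\dd^a)$, and so $\Phi(\beta')=\Phi(\beta(N))\ge0$.

On the other hand, let $\beta'_{i,j}\ne0$ with $j\le g_i$. Then $i\le\ell$ and $g_i\le\delta_i\le j$, so that $j=g_i$. Also $i\ne\tau$, because $\delta_\tau>g_\tau$. If $i\ne\tau+1$, then $j\in Z$ and $Q_Z(q^j)=0$. Thus the only entry of $\beta'$ that contributes to $\Phi(\beta')$ is the positive entry at $(\tau+1,g_{\tau+1})$, whose coefficient is negative. This contradiction shows that $\delta(\beta')$ is a degree sequence, and existence follows.

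In any decomposition along a chain with positive coefficients, $\dd^1$ must be $\delta(\beta(N))$. If $t>1$, there is an $i$ with $d^1_i<d^2_i$, and then the position $(i,d^1_i)$ occurs in $\pi(\dd^1)$ only. Hence $\lambda_1$ is the coefficient chosen by the above process. Uniqueness follows by repeating this argument with the remainder.

Finally, let $c$ be the length of $\dd^t$, which is the least of the lengths. By Lemma~\ref{lem:hilb}, $h_k(\beta(N))=0$ for $k>n-c$, and $h_{n-c}(\beta(N))>0$. So $\dim N=n-c$.
\end{proof}

For a degree sequence $\dd$ with $d_0=0$, let $\bar\pi(\dd)$ be the multiple of $\pi(\dd)$ whose entry at $(0,0)$ is $1$. The only nonzero Betti number $\beta_{0,j}$ of $\KK[\Delta]$ is $\beta_{0,0}=1$. So Theorems~\ref{thm:hochster} and~\ref{thm:BS} give the following purely topological statement.

\begin{cor}\label{cor:top}
For every $q$-complex $\Delta$ on $E$, the table
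\[
\beta_{i,j}=\sum_{U\in\SE,\ \dim U=j}\dim\Hr^{\,j-i-1}(\mathring{\Delta}|_U)
\]
is a convex combination, with positive coefficients, of the tables $\bar\pi(\dd)$ along a unique chain of degree sequences with $d_0=0$. The largest member of the chain has length $n-\dim\Delta$. All members have this length if and only if $\Delta$ is Cohen--Macaulay over $\KK$.
\end{cor}

\begin{exa}
Consider the $q$-matroid complex on $\F_2^4$ of \cite[Example 6.4]{GPR}, whose facets are all but one of the $15$ hyperplanes. Its only nonfaces are the remaining hyperplane and $E$, both of nullity $1$. By Theorem~\ref{thm:matroid},
\[
\beta_{1,3}=|1-7+2\cdot7|=8\qquad\text{and}\qquad\beta_{1,4}=|1-15+2\cdot35-8\cdot14|=56 .
\]
Since $\bar\pi(0,3)_{1,3}=\bar\pi(0,4)_{1,4}=64$, the decomposition is $\beta=\frac18\,\bar\pi(0,3)+\frac78\,\bar\pi(0,4)$.
\end{exa}

\section{Face Numbers of $q$-Complexes}\label{sec:faces}

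We close by applying the decomposition to face numbers. Corollary~\ref{cor:split} and Lemma~\ref{lem:hilb} show that $h_k(\beta(\KK[\Delta]))=q^{\binom k2}f_k(\Delta)$. For a degree sequence $\dd$ with $d_0=0$, we therefore define $\varphi_k(\dd):=q^{-\binom k2}h_k(\bar\pi(\dd))$. Then $f_k(\Delta)$ is the convex combination of the numbers $\varphi_k(\dd)$ with the coefficients of Corollary~\ref{cor:top}. If $\dd$ has length $c$, Lemma~\ref{lem:hilb} gives
\begin{equation}\label{eq:mult}
\varphi_{n-c}(\dd)=\prod_{i=1}^c\frac{q^{d_i}-1}{q^i-1}\qquad\text{and}\qquad\varphi_k(\dd)=0\ \text{ for }k>n-c .
\end{equation}

\begin{lem}\label{lem:mono}
If $\dd\le\dd'$ and $d_0=d'_0=0$, then $\varphi_k(\dd)\le\varphi_k(\dd')$ for all $k$.
\end{lem}

\begin{proof}
We can pass from $\dd$ to $\dd'$ through degree sequences by first deleting final entries, and then raising the remaining entries one unit at a time, starting from the right. So we may assume that $\dd'$ arises from $\dd$ by deleting the last entry $d_a$, or by adding one to a single entry $d_a$, where $a\ge1$. Let $\ell$ be the length of $\dd'$. In both cases the nonzero entries of $\dd$ and $\dd'$ together form a degree sequence $\mathbf{g}$ of length $\ell$, with $g_{a-1}=d_a$.

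Let $\gamma:=\bar\pi(\dd')-\bar\pi(\dd)$. The vector $\varepsilon(\gamma)$ is supported on the entries of $\mathbf{g}$, and by \eqref{eq:HK} we have $\langle\gamma,Q\rangle=0$ whenever $\deg Q<\ell$. By the Vandermonde determinant, these conditions force $\varepsilon(\gamma)$ to be a multiple of $\varepsilon(\pi(\mathbf{g}))$. Both vectors have sign $(-1)^{a-1}$ at the coordinate $d_a$, so the multiple is positive. Now $h_k$ depends only on $\varepsilon$, and $h_k(\pi(\mathbf{g}))\ge0$ by Proposition~\ref{pro:exist} and Lemma~\ref{lem:hilb}. Hence $h_k(\gamma)\ge0$.
\end{proof}

The next theorem contains the $q$-analogue of the multiplicity bounds that were conjectured by Herzog, Huneke and Srinivasan (see \cite{HS}) and proved in \cite{ES,BS2}.

\begin{thm}\label{thm:mult}
Let $\Delta$ be a $q$-complex on $E$ of dimension $r$, and let $c:=n-r$. For $1\le i\le c$, let $m_i$ and $M_i$ be the least and the greatest $j$ such that $\beta_{i,j}(\KK[\Delta])\ne0$. Then $f_k(\Delta)\le\varphi_k(0,M_1,\dots,M_c)$ for all $k$. If $\Delta$ is Cohen--Macaulay, then also $f_k(\Delta)\ge\varphi_k(0,m_1,\dots,m_c)$. In particular,
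\[
\prod_{i=1}^c\frac{q^{m_i}-1}{q^i-1}\ \le\ f_r(\Delta)\ \le\ \prod_{i=1}^c\frac{q^{M_i}-1}{q^i-1},
\]
where the lower bound is asserted for Cohen--Macaulay $\Delta$ only. Either of these two bounds is attained if and only if $\Delta$ is Cohen--Macaulay with a pure resolution.
\end{thm}

\begin{proof}
The largest member of the chain in Corollary~\ref{cor:top} is $(0,M_1,\dots,M_c)$. If $\Delta$ is Cohen--Macaulay, the smallest member is $(0,m_1,\dots,m_c)$. So the inequalities follow from Lemma~\ref{lem:mono} and \eqref{eq:mult}. By \eqref{eq:mult}, $\varphi_r$ vanishes on sequences of length greater than $c$, and it is positive and strictly increasing on sequences of length $c$. Thus equality holds exactly when the chain has a single member.
\end{proof}

Call $\Delta$ an \emph{$L$-Leray} $q$-complex over $\KK$ if $\Hr^j(\mathring{\Delta}|_U)=0$ for all $U\in\SE$ and all $j\ge L$. The following is the $q$-analogue of the upper bound theorem of Kalai \cite{Ka} and Eckhoff \cite{Ec}, in its form for Leray complexes \cite{AKMM}.

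\begin{thm}\label{thm:leray}
Let $0\le L\le r\le n$, and let $\Delta$ be an $L$-Leray $q$-complex on $E$ of dimension $r$. Then for every $k$,
\[
f_k(\Delta)\le\sum_{a=0}^Lq^{a(r-L-k+a)}\gb{r-L}{k-a}\gb{n-r+L}{a}.
\]
For all $L$, $r$ and $n$, there is such a $q$-complex that attains these bounds for all $k$ simultaneously.
\end{thm}

\begin{proof}
Put $c:=n-r$ and $\dd:=(0,L+1,\dots,L+c)$. By Theorem~\ref{thm:hochster}, $M_i\le L+i$. So Theorem~\ref{thm:mult} and Lemma~\ref{lem:mono} give $f_k(\Delta)\le\varphi_k(\dd)$.

Fix $V\in\SE$ of dimension $r-L$, and let $\Gamma:=\{X\in\SE:\dim(X+V)/V\le L\}$. This is a $q$-complex of dimension $r$. Counting its faces according to $a=\dim(X+V)/V$ shows that $f_k(\Gamma)$ is the sum in the statement. It remains to prove that $\Gamma$ is $L$-Leray and that $f_k(\Gamma)=\varphi_k(\dd)$.

Let $0\ne U\in\SE$. If $U\cap V$ contains a point $p$, then $X\mapsto X+p$ is an order-preserving map of $\mathring{\Gamma}|_U$ to itself with $X\subseteq X+p\supseteq p$. So $\mathring{\Gamma}|_U$ is contractible. If $U\cap V=0$, then $\dim U\le L+c$, and $\Gamma|_U$ consists of all subspaces of $U$ of dimension at most $L$. In this case $\mathring{\Gamma}|_U$ is contractible if $\dim U\le L$. Otherwise, by Proposition~\ref{pro:GPR}(ii), it has cohomology only in degree $L-1$. Hence $\Gamma$ is $L$-Leray, and by Theorem~\ref{thm:hochster} its Betti table is supported on the positions $(i,d_i)$ with $0\le i\le c$. The degree sequences in its decomposition have length at least $c$, so this table is $\bar\pi(\dd)$.
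\end{proof}

As in the classical case, a fractional Helly theorem follows. For subspaces it takes a strong form: a positive proportion of small faces forces a face of bounded codimension.

\begin{cor}
Let $\Delta$ be an $L$-Leray $q$-complex on $E$. If a proportion $\alpha>0$ of the $(L+1)$-dimensional subspaces of $E$ are faces, then $n-\dim\Delta<1+\log_q(1/\alpha)$.
\end{cor}

\begin{proof}
Let $c:=n-\dim\Delta$, and note that $\dim\Delta>L$. By the proof of Theorem~\ref{thm:leray}, $\alpha$ is at most the probability that a random $(L+1)$-dimensional subspace contains a point of a fixed subspace $V$ of codimension $L+c$. Such a subspace has fewer than $q^{L+1}$ points, and a random point of $E$ lies in $V$ with probability at most $q^{-L-c}$. So $\alpha<q^{1-c}$.
\end{proof}

\begin{rem}
Theorem~\ref{thm:BS} describes the Betti tables of squarefree modules up to scaling, and it gives necessary conditions for the Betti tables of $q$-complexes and of rank metric codes. The $q$-complexes $\Gamma$ above realize the pure tables $\bar\pi(0,L+1,\dots,L+c)$. We do not know which other convex combinations of pure tables come from $q$-complexes. We also do not know whether there is a similar theory for graded $R$-modules that are not squarefree.
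\end{rem}

\end{document}
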